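\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Th}{T^{\mathsf{hash}}}
\newcommand{\TL}{T^{\mathsf{LSH}}}
\newcommand{\kMeans}{\textsc{$k$-Means}}
\newcommand{\kMedian}{\textsc{$k$-Median}}
\newcommand{\kzC}{\textsc{$(k,z)$-Clustering}}

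\title{Fully Dynamic Clustering at the LSH Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first fully dynamic algorithm for Euclidean \kMeans{} that matches the tradeoff between accuracy and time of locality-sensitive hashing (LSH). For every constant $\eps>0$, it explicitly maintains an $O(1/\eps)$-approximation under point insertions and deletions, with $\tO(dk^{\eps})$ expected amortized update time and polylogarithmic amortized recourse, against an oblivious adversary. The previous dynamic ratio at this update time was $\poly(1/\eps)$ [Bhattacharya et al., 2025]. The ratio $O(1/\eps)$ was known only for static inputs [Jiang, Jin, Lou, and Lu, 2025], and their Euclidean bound follows from ours up to polylogarithmic factors. The algorithm extends to \kzC{} in every metric space with LSH.

The main tool is a family of small \emph{witness groups}, kept apart by a dynamic hypergraph matching. These groups certify a solution while paying for the distortion of the hashing only once. They also force almost every center to be a canonical sample of an optimal cluster, which bounds the recourse.
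\end{abstract}

\section{Introduction}

In Euclidean \kMeans, the input is a dataset $X\subseteq\R^d$ and an integer $k$. The task is to choose a set $C$ of at most $k$ centers that minimizes
\[
\sum_{x\in X}\min_{p\in C}\|x-p\|_2^2 .
\]
When $k$ and $d$ are both large, the problem is APX-hard \cite{ACKS15}, and even assigning points to given centers is a nearest neighbor problem. Locality-sensitive hashing finds a $c$-approximate nearest neighbor among $k$ points in time $k^{O(1/c^2)}$, up to lower-order factors \cite{IM98,AI06}. For squared distances, this means ratio $O(1/\eps)$ at a cost of $k^{\eps}$ per point.

Jiang, Jin, Lou, and Lu \cite{JJLL25} proposed this \emph{LSH tradeoff} as the benchmark for fast clustering. They reached it for static inputs by running local search on a spanner, obtaining ratio $O(1/\eps)$ in time $\tO(dn^{1+\eps})$. The earlier ratio was $O(1/\eps^6)$ \cite{DS24}.

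\paragraph{Dynamic clustering.}
In the fully dynamic problem, points are inserted and deleted, and the set $C$ must be kept explicitly. Besides the ratio and the update time, one measures the \emph{recourse}, which is the number of changes to $C$ per update. In general metrics, a constant ratio is possible with $\tO(k)$ update time and polylogarithmic recourse \cite{BCF25}. For Euclidean inputs, Bhattacharya, Costa, Farokhnejad, Jiang, Jin, and Lou \cite{BCFJJL25} reduced the update time to $\tO(k^{\eps})$, with ratio $\poly(1/\eps)$. This leaves open whether the benchmark itself can be met when the data changes.

\subsection{Our results}

We show that it can.

\begin{theorem}[Euclidean \kMeans; see Corollary~\ref{cor:spaces}]\label{thm:intro}
For every constant $\eps\in(0,1)$, there is a randomized fully dynamic algorithm for \kMeans{} in $\R^d$ with expected amortized update time $\tO(dk^{\eps})$. On any update sequence fixed in advance, with high probability, it maintains an $O(1/\eps)$-approximation at all times and has amortized recourse $\tO(1)$.
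\end{theorem}

Here $\tO(\cdot)$ hides factors polylogarithmic in the number $n$ of updates and the aspect ratio $\Delta$. Inserting a static dataset point by point gives ratio $O(1/\eps)$ in expected time $\tO(dnk^{\eps})$. This recovers the Euclidean theorem of \cite{JJLL25}, without spanners or hopsets.

Improving the tradeoff would improve the closest pair problem, at least for algorithms that choose centers among the input points, as ours does. The argument is folklore. Insert $k+1$ points, take one that is not a center, and find its nearest neighbor by a scan. An $\alpha$-approximate solution then gives a $\sqrt{\alpha}$-approximate closest pair. So ratio $o(1/\eps)$ with update time $k^{\eps}$ would give $o(1/\sqrt{\eps})$-approximate closest pairs in time $k^{1+\eps}$, which is not known.

We do not break this barrier, and constant approximation in near-linear time remains open. Our bounds are also amortized and need an oblivious adversary.

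\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
setting & ratio & time per point or update & recourse & reference\\
\midrule
Euclidean, static & $O(1/\eps^{6})$ & $n^{\eps}$ & -- & \cite{DS24}\\
 & $O(1/\eps)$ & $n^{\eps}$ & -- & \cite{JJLL25}\\
general metric, dynamic & $O(1)$ & $k$ & $\tO(1)$ & \cite{BCF25}\\
Euclidean, dynamic & $\poly(1/\eps)$ & $k^{\eps}$ & $\tO(1)$ & \cite{BCFJJL25}\\
 & $O(1/\eps)$ & $k^{\eps}$ & $\tO(1)$ & Corollary~\ref{cor:spaces}\\
$\ell_p$, $1\le p<2$, dynamic & $O(1/\eps^{2})$ & $k^{\eps}$ & $\tO(1)$ & Corollary~\ref{cor:spaces}\\
\bottomrule
\end{tabular}
\caption{Fast algorithms for \kMeans. The times omit $d$ and polylogarithmic factors.}\label{tab}
\end{table}

\paragraph{Beyond Euclidean spaces.}
The algorithm uses only one property of the space. For each radius $r$, every point can be placed in $q$ buckets so that points within distance $r$ share a bucket and buckets have diameter at most $cr$. We call this a \emph{$(c,q)$-bucketing}. The general result concerns \kzC, which sums the $z$-th powers of the distances.

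\begin{theorem}[Clustering from bucketing; see Theorem~\ref{thm:core}]
Given a $(c,q)$-bucketing, one can maintain an $O(c^z)$-approximation to \kzC{} with amortized recourse $\tO(c^{6z})$, using $\tO(q^5+c^{6z})$ expected amortized operations per update.
\end{theorem}

The factor $c^z$ is what one loses by assigning points to \emph{given} centers through the same buckets. For Euclidean \kMedian{} ($z=1$), we get ratio $O(1/\sqrt{\eps})$ with update time $\tO(dk^{\eps})$. Table~\ref{tab} lists the consequences for \kMeans.

\subsection{Technical contributions}

\subsubsection{Paying for the hashing once}

Fix a price $\lambda$ for opening a center, as in \cite{JV01}. The method of Mettu and Plaxton \cite{MP03} opens a center near every ball of radius $r$ that has about $\lambda/r^z$ points. It keeps these balls apart, so that any other solution pays $\lambda$ for each ball it misses.

A direct implementation with LSH pays the distortion twice. Points can be counted only in balls of radius $cr$. To keep such balls apart one must test distances at scale $cr$, and the test is accurate only up to $c^2r$. A spanner avoids this loss by fixing one metric, but we would then have to maintain multi-hop distances in a changing graph.

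\paragraph{Witness groups.}
We replace a ball by a \emph{witness}: the $O(\log n\Delta)$ samples of smallest random rank in the buckets of a point. Two witnesses conflict if they have samples in a common bucket. Conflicting witnesses lie within distance $O(cr)$, so a maximal conflict-free family covers all dense balls at distance $O(cr)$.

Witnesses that do not conflict are only $r$ apart, which is much less than their diameter. This is nevertheless enough for the lower bound, because an optimal center can be within $r/2$ of the samples of only one witness. A maximal conflict-free family is a maximal matching in a hypergraph of small rank, and we maintain it with the algorithm of Assadi and Solomon \cite{AS21}. Different prices and radii use separate matchings, so changes do not cascade.

\subsubsection{From all prices to one stable solution}

The structure gives a solution for every price. A single update can change the right price by a polynomial factor, and switching between two solutions could replace every center.

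\paragraph{Canonical centers.}
All prices and radii use the same random ranks, as in consistent sampling \cite{Bro97,Coh97}. Suppose that an optimal cluster is cheap and has a witness to itself. Then this witness is usually the set of lowest-ranked samples of the \emph{cluster}. That set does not depend on the price, the buckets, or the matching. Hence two solutions can differ in many centers only if the optimum is large compared with the price.

\paragraph{Epochs.}
When the optimum is at least $t$ times the price, we can give up $t$ centers and use them to absorb the next $t$ updates. This lazy scheme comes from \cite{FLNS21,BCF25}. We choose the price and $t$ with a cost estimator whose error is $\poly(c,\log n\Delta)$. The error affects the recourse but not the ratio.

Finally, we make the update time depend on $k$ instead of $n$. For this we combine layered sampling \cite{MP04,BCLP23} with uniform sampling inside cells \cite{Che09}, losing only a factor that does not depend on $c$.

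\subsection{Further related works}

Bateni et al.\ \cite{BEF23} combine LSH with a dynamic maximal independent set for \textsc{$k$-Center}, and our use of matchings is in the same spirit. For dynamic \kMedian{} in general metrics, see also \cite{BCGLP24} and the worst-case bounds of Fan \cite{Fan26}. On graphs, \kzC{} has a static constant approximation in near-linear time \cite{FNRS26} and an algorithm for edge insertions \cite{CFS26}.

\section{Preliminaries}

\paragraph{The \kzC{} problem.}
Fix a metric space $(V,\dist)$ and a constant $z\ge1$. For a finite multiset $X$ and a set $C\subseteq V$, let
\[
\cost(X,C)=\sum_{x\in X}\dist^z(x,C),\qquad \OPT_\kappa(X)=\min_{|C|\le\kappa}\cost(X,C).
\]
We assume that the minimum is attained. We call the elements of $X$ \emph{items}; several items may have the same \emph{location}. In approximation ratios, $O(\cdot)$ hides only factors depending on $z$. We often use $(a+b)^z\le2^{z-1}(a^z+b^z)$, and we write $(a)_+=\max(a,0)$.

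\paragraph{The dynamic model.}
The multiset starts empty and undergoes at most $n\ge k$ insertions and deletions, which are fixed in advance. Let $X_\tau$ be the multiset at time $\tau$, and let $\calP$ be the set of all locations ever inserted. Nonzero distances in $\calP$ lie in $[1,\Delta]$, and $n,\Delta$ are known. ``With high probability'' means with probability $1-(n\Delta)^{-a}$, for any desired constant $a$.

If $X'$ arises from $X$ by at most $t$ updates, we can add the deleted points to a solution for $X'$. Hence
\begin{equation}\label{eq:lip}
\OPT_{k+t}(X)\le\OPT_k(X').
\end{equation}

\begin{definition}[Bucketing]\label{def:bucket}
A \emph{$(c,q)$-bucketing for $N$ points} receives, one at a time, a sequence of at most $N$ points fixed in advance. For each point and each radius $r$ in a given list of $\tO(1)$ radii, it names at most $q$ \emph{$r$-buckets} that contain the point, such that:
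\begin{enumerate}[label=(B\arabic*),nosep]
\item with high probability, any two points within distance $r$ share an $r$-bucket;
\item any two points that share an $r$-bucket are within distance $cr$.
\end{enumerate}
It takes time $\tO(q\Th)$ per point, where $\Th$ also bounds the time to compute a distance.
\end{definition}

We assume $1\le c,q\le\poly(n)$, and that every point also has a private $r$-bucket for every $r$.

\begin{proposition}[Hypergraph matching \cite{AS21}]\label{prop:as}
Consider an initially empty hypergraph whose hyperedges have at most $f$ vertices. Under any fixed sequence of hyperedge insertions and deletions, a maximal matching can be maintained in $O(f^2)$ expected amortized time per update.
\end{proposition}

We also use the following form of the Chernoff bound. If $H$ is binomial with mean $\mu$, then for every $K>0$,
\begin{equation}\label{eq:chernoff}
\mu/2-K/16\le H\le2\mu+K/16\qquad\text{with probability }1-2e^{-\Omega(K)}.
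\end{equation}

\section{Data Structure for Clustering at All Prices}\label{sec:ds}

The structure in this section does not depend on $k$. Rescale the metric so that distinct points of $\calP$ are more than $200c^2n$ apart, and let $\Lambda=O(c^2n\Delta)$ bound the diameter of $\calP$. We use the following parameters.
\begin{itemize}[nosep]
\item The \emph{levels} are $\ell=0,\dots,L$, with \emph{prices} $\lambda_\ell=2^\ell n$. Here $L$ is least with $\lambda_{L-1}\ge2^{z+6}n\Lambda^z$.
\item The \emph{scales} are $r=1,2,4,\dots$, up to the first power of two that is at least $16\lambda_L^{1/z}$. Let $S$ be their number.
\item The \emph{sampling rates} are $\pi_{\ell,r}=\min(1,r^z/\lambda_\ell)$.
\item The \emph{witness size} is $K=\Theta(\log n\Delta)$, with a large enough constant.
\end{itemize}
Thus $L,S,K=O(\log n\Delta)$. At every time we have a $(c,q)$-bucketing of the current locations at all scales. It may be replaced occasionally, and its randomness is independent of the clocks introduced below.

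\subsection{Contents of the data structure}

\paragraph{Tokens.}
Each inserted item receives $K$ \emph{tokens} at its location. Each token has an independent uniform \emph{clock} in $(0,1)$, which never changes. A token is \emph{$(\ell,r)$-sampled} if its clock is at most $\pi_{\ell,r}$. For a nonempty set $P$ of items, let $W(P)$ be its $K$ tokens with the smallest clocks.

For a set $W$ of $K$ tokens, the \emph{majority radius} of a point $v$ is the least $\delta$ such that more than $K/2$ tokens of $W$ lie within distance $\delta$ of $v$. Let $\med(W)$ be the location of a token of $W$ with the least majority radius, breaking ties by clocks.

\paragraph{Groups.}
For a location $x$ of $X$ and a scale $r$, let $\Gamma_r(x)$ be the set of items that share an $r$-bucket with $x$. The \emph{group} $(x,r)$ has \emph{anchor} $x$, \emph{witness} $W=W(\Gamma_r(x))$, and \emph{center} $\med(W)$. Its \emph{support} consists of $x$ and the locations of the tokens in $W$. By (B2), the support lies within distance $cr$ of the anchor.

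The group is \emph{heavy at level $\ell$} if all tokens of $W$, and at least one token at $x$, are $(\ell,r)$-sampled. A group that is heavy at level $\ell+1$ is also heavy at level $\ell$.

Two groups of scales $r\ge r'$ \emph{meet} if some $r$-bucket contains a support point of each. In particular, every group meets itself. For a family $F$ of groups, let $C(F)$ be the set of their centers.

\paragraph{Nets, alive groups, and the backbone.}
We maintain three invariants.
\begin{enumerate}[label=\textbf{\Alph*.}]
\item For all $\ell$ and $r$, the \emph{net} $\mathcal N_{\ell,r}$ is a maximal family of groups of scale $r$ that are heavy at level $\ell$ and pairwise do not meet.
\item A net group that meets a net group of the same level and a smaller scale stores one such group as its \emph{parent}. Net groups without a parent are \emph{alive}. Let $A_\ell$ be the family of alive groups of level $\ell$. Put $a_\ell=|A_\ell|$ and $R_\ell=C(A_\ell)$.
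\item Each group in $A_{\ell+1}$, say of scale $r$, stores a \emph{link} to a group of $\mathcal N_{\ell,r}$ that it meets. Such a group exists by maximality. The \emph{backbone} $B_\ell\subseteq A_\ell$ consists of the alive groups reached by following a link and then parents. Thus $|B_\ell|\le a_{\ell+1}$.
\end{enumerate}

\paragraph{The cost estimator.}
Each item also receives $K$ \emph{probes}. These are like tokens, have fresh independent clocks, and are used only here. At level $\ell$, an $r$-bucket is \emph{blocked} if it contains a point of $R_\ell$ or at least $K$ probes that are $(\ell,r)$-sampled.
\begin{enumerate}[label=\textbf{\Alph*.},start=4]
\item The counter $\Phi_\ell$ is the number of pairs consisting of a scale $r$ and an $(\ell,r)$-sampled probe that lies in no blocked $r$-bucket.
\end{enumerate}

\subsection{Reference solutions and the good event}

For each time $\tau$ and each $1\le\kappa\le2n$, fix an optimal solution $O^*_{\tau,\kappa}$ for $X_\tau$ with at most $\kappa$ centers.

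\begin{definition}[Reference pairs]
Let $\tau,\tau'$ be two times, equal or in either order. Let $O$ consist of $O^*_{\tau,\kappa}$ and the locations updated between $\tau$ and $\tau'$. Then $(X_\tau,O)$ and $(X_{\tau'},O)$ are \emph{reference pairs}.
\end{definition}

These two pairs have the same cost, which is at most $\OPT_\kappa(X_\tau)\le n\Lambda^z$. For a reference pair $(X,O)$, assign each item to a nearest point of $O$, breaking ties by a fixed order on $O$. Let $X_o$ be the cluster of $o\in O$, let $y_o$ be its cost, and let $Y=\sum_oy_o=\cost(X,O)$.

A set $P$ of items is \emph{regular} if, for all $\ell$ and $r$, its number of $(\ell,r)$-sampled tokens satisfies the two bounds in \eqref{eq:chernoff} with $\mu=K\pi_{\ell,r}|P|$. Being \emph{regular for probes} is defined in the same way. The \emph{good event} is that (B1) holds at all times and that:
\begin{enumerate}[label=(\roman*),nosep]
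\item for every reference pair, $o\in O$, and $\delta\ge0$, the sets $\{x\in X:\dist(x,O)>\delta\}$, $\{x\in X_o:\dist(x,o)\ge\delta\}$, and $\{x\in X_o:\dist(x,o)\le\delta\}$ are regular;
\item at every time, the set of items in each bucket is regular, and is regular for probes;
\item at every time, each set $\{x\in X:\dist(x,R_\ell)>\delta\}$ is regular for probes.
\end{enumerate}
There are $\poly(n\log\Delta)$ such sets. Those in (i) and (ii) are independent of all clocks, and those in (iii) are independent of the clocks of the probes. So the good event has high probability, by \eqref{eq:chernoff} and a union bound. We assume it in Sections~\ref{sec:cover}--\ref{sec:est}.

\subsection{Covering and packing}\label{sec:cover}

\begin{lemma}[Covering]\label{lem:cover}
The following hold at every time.
\begin{enumerate}[nosep]
\item Distinct groups in $A_\ell$ of scales $r,r'$ have supports more than $\max(r,r')$ apart. In particular, $|R_\ell|=a_\ell$.
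\item If $(x,r)$ is heavy at level $\ell$, then some group in $A_\ell$ has scale at most $r$ and anchor within $9cr$ of $x$. In particular, $\dist(x,R_\ell)\le10cr$.
\item If $(x,r)$ is heavy at level $\ell+1$, then $\dist(x,C(B_\ell))\le19cr$.
\item Let $P\ne\emptyset$ be a set of items of diameter at most $r$. Suppose that $\pi_{\ell,r}=1$, or that $P$ is regular and $\pi_{\ell,r}|P|\ge3$. Then $(x,r)$ is heavy at level $\ell$ for some $x\in P$.
\item Every item is within $20c\lambda_\ell^{1/z}$ of $R_\ell$. In particular, $\cost(X,R_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct alive groups of one level do not meet, so (B1) gives Item 1.

If two groups of scale at most $r$ meet, their anchors are within $3cr$. A heavy group meets a net group of its own scale. Following parents from there moves the anchor by at most $3c(r+r/2+\cdots)\le6cr$. This gives Item 2.

For Item 3, apply Item 2 at level $\ell+1$, and then follow the link and the parents at level $\ell$. The anchor moves by at most $18cr$ in total, and the center is within $cr$ of the final anchor.

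In Item 4, the set $P$ has at least $K$ sampled tokens. Let $x$ be the location of one of them. By (B1) we have $P\subseteq\Gamma_r(x)$, so the $K$ smallest clocks in $\Gamma_r(x)$ are sampled.

For Item 5, apply Items 4 and 2 to a single item and the least scale $r\ge\lambda_\ell^{1/z}$. At level $0$ the resulting bound is at most $20cn$, which is below the least nonzero distance.
\end{proof}

\begin{lemma}[The scale of a cluster]\label{lem:scale}
Let $(X,O)$ be a reference pair, let $X_o\ne\emptyset$, and let $\ell$ be a level. There are a scale $r_o$ and a location $x$ within $r_o/2$ of $o$ such that $(x,r_o)$ is heavy at level $\ell$ and
\[
|X_o|\,r_o^z\le4^{z+1}\max(\lambda_\ell,y_o).
\]
\end{lemma}

\begin{proof}
Let $r_o$ be the least power of two with $|X_o|r_o^z\ge2^{z+2}\max(\lambda_\ell,y_o)$. The stated upper bound follows from minimality. Since $|X_o|\le\lambda_0$ and $y_o\le\lambda_L$, the number $r_o$ is a scale.

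By Markov's inequality, the set $P=\{x\in X_o:\dist(x,o)\le r_o/2\}$ has at least $\frac34|X_o|$ items. Hence $\pi_{\ell,r_o}=1$ or $\pi_{\ell,r_o}|P|\ge6$, and Lemma~\ref{lem:cover}(4) applies.
\end{proof}

Fix a reference pair and a level $\ell$, and write $\lambda=\lambda_\ell$. We use four terms.
\begin{itemize}[nosep]
\item A token is \emph{stray at scale $r$} if it is $(\ell,r)$-sampled and more than $r/2$ away from $O$.
\item An alive group of scale $r$ is \emph{far} if at least $K/4$ tokens of its witness are stray at scale $r$.
\item A point $o\in O$ \emph{touches} an alive group of scale $r$ if it is within $r/2$ of the support.
\item The point $o$ and an alive group $g$ are \emph{matched} if $g$ is not far and $o$ is the only point of $O$ that touches $g$.
\end{itemize}
By Lemma~\ref{lem:cover}(1), each $o$ touches at most one alive group. If $o$ is matched to $g$, then every support point of $g$ within $r/2$ of $O$ is assigned to $o$.

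\begin{lemma}[Packing]\label{lem:pack}
Let $e$ be the number of far groups in $A_\ell$.
\begin{enumerate}[nosep]
\item Summed over all scales, the number of stray tokens is at most $2^{z+2}KY/\lambda+KS/16$.
\item We have $e\le2^{z+5}Y/\lambda$ and $a_\ell\le|O|+e$.
\item Every family $F\subseteq A_\ell$ contains at least $2|F|-|O|-2e$ matched groups.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_r=\pi_{\ell,r}\cdot|\{x\in X:\dist(x,O)>r/2\}|$. For each item we sum a geometric series, and obtain
\[
\sum_r\mu_r\le\frac1\lambda\sum_{x\in X}\ \sum_{r<2\dist(x,O)}r^z\le\frac{2^{z+1}Y}{\lambda}.
\]
By regularity, at most $2K\mu_r+K/16$ tokens are stray at scale $r$. This proves Item 1.

Let $e_r$ be the number of far groups of scale $r$. Their witnesses are disjoint, so $e_rK/4\le2K\mu_r+K/16$. If $e_r\ge1$, this gives $e_r\le\frac{32}{3}\mu_r$. Summing over $r$ bounds $e$. Every alive group that is not far is touched, so $a_\ell-e\le|O|$.

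Suppose that $F$ has $h$ matched groups. Its other groups that are not far are each touched by at least two points of $O$. Hence $h+2(|F|-e-h)\le|O|$, which is Item 3.
\end{proof}

\subsection{The cost of a family of alive groups}

The next lemma gives the approximation ratio. The factor $c^z$ enters each estimate in its proof only once.

\begin{lemma}[Cost]\label{lem:cost}
Let $\ell<L$ and $B_\ell\subseteq F\subseteq A_\ell$. For every reference pair $(X,O)$,
\[
\cost(X,C(F))\le O(c^z)\cdot\bigl(Y+\lambda_\ell\,(|O|-|F|)_+\bigr).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_\ell$ and $E_o=|X_o|\dist^z(o,C(F))$. The cost is at most $2^{z-1}(Y+\sum_oE_o)$. Applying Lemma~\ref{lem:scale} at level $\ell+1$ and then Lemma~\ref{lem:cover}(3) gives, for every $o$,
\begin{equation}\label{eq:any}
E_o\le(20c)^z4^{z+1}\max(2\lambda,y_o).
\end{equation}
By Lemma~\ref{lem:pack}, at most $2(|O|-|F|)+2^{z+6}Y/\lambda$ points of $O$ are not matched to a group of $F$. So \eqref{eq:any} suffices for these points. It also suffices for every $o$ with $y_o>\lambda$.

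It remains to show that $E_o\le O(c^z)y_o$ when $y_o\le\lambda$ and $o$ is matched to a group $g\in F$. Let $g$ have scale $r$, witness $W$, and center $p$.

\smallskip\noindent\textbf{Step 1: the center is accurate.}
Let $\delta$ be the majority radius of $o$ in $W$. A token within $\delta$ of $o$ has majority radius at most $2\delta$, and therefore so does $p$. Two majorities share a token, so $\dist(p,o)\le3\delta$.

At least $K/2$ tokens of $W$ are at distance at least $\delta$ from $o$. Fewer than $K/4$ tokens of $W$ are stray, and the others belong to $X_o$. Thus $P=\{x\in X_o:\dist(x,o)\ge\delta\}$ has more than $K/4$ tokens that are $(\ell,r)$-sampled. Regularity gives $|P|\ge3/(32\pi_{\ell,r})\ge3\lambda/(32r^z)$. Since $y_o\ge|P|\delta^z$,
\begin{equation}\label{eq:step1}
\dist^z(p,o)\le11\cdot3^z\,y_o\,r^z/\lambda .
\end{equation}

\noindent\textbf{Step 2: the cluster is not too large.}
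Take $r_o$ from Lemma~\ref{lem:scale} at level $\ell$. By Lemma~\ref{lem:cover}(2), some $g'\in A_\ell$ has scale at most $r_o$ and anchor within $10cr_o$ of $o$.

If $g'=g$, then $r\le r_o$. Otherwise the anchor of $g'$ is more than $r$ away from the support of $g$, which has a point within $r/2$ of $o$. Then $r/2<10cr_o$. In both cases $r\le20cr_o$, so
\[
|X_o|\,r^z\le(20c)^z4^{z+1}\lambda .
\]
Together with \eqref{eq:step1}, this gives $E_o\le O(c^z)y_o$.
\end{proof}

\subsection{Canonical centers}

For a reference pair, define its set of \emph{canonical centers} by
\[
Z(X,O)=\{\med(W(X_o)):o\in O,\ X_o\ne\emptyset\}.
\]
This set does not depend on the level, the buckets, or the nets.

\begin{lemma}[Canonical centers]\label{lem:canon}
For every reference pair and every level $\ell$,
\[
|R_\ell\sd Z(X,O)|\le3(|O|-a_\ell)_++O(K)\cdot(Y/\lambda_\ell+S).
\]
\end{lemma}

\begin{proof}
Write $Z=Z(X,O)$. Let $g=(x,r)\in A_\ell$ be matched to $o$, and let $W$ be its witness. Suppose that no token that is stray at scale $r$ lies on the support of $g$ or belongs to $X_o$. We claim that $W=W(X_o)$.

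Every support point carries a sampled token. So the support lies in $P=\{v\in X_o:\dist(v,o)\le r/2\}$. In particular the anchor lies in $P$, and $P\subseteq\Gamma_r(x)$ by (B1). Since $W$ consists of the smallest clocks in $\Gamma_r(x)$ and lies in $P$, we get $W=W(P)$. All tokens of $W$ are sampled. No token of $X_o\setminus P$ is sampled, as it would be stray. This proves the claim, so the center of $g$ is in $Z$.

Each pair of a scale and a stray token violates our supposition for at most two groups: the one whose support contains the token, and the one matched to its cluster. By Lemma~\ref{lem:pack}(3), at most $|O|-a_\ell+2e$ alive groups are unmatched. With Lemma~\ref{lem:pack}(1,2), this yields
\[
|R_\ell\setminus Z|\le|O|-a_\ell+O(K)(Y/\lambda_\ell+S).
\]
Finally, $|Z\setminus R_\ell|\le|O|-a_\ell+|R_\ell\setminus Z|$, because $|Z|\le|O|$.
\end{proof}

\subsection{The cost estimator}\label{sec:est}

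\begin{lemma}[Estimator]\label{lem:est}
For every level $\ell$,
\[
\Phi_\ell\le\frac{4K\cost(X,R_\ell)}{\lambda_\ell}+\frac{KS}{16}
\qquad\text{and}\qquad
\cost(X,R_\ell)\le(322c^2)^z\lambda_\ell\Bigl(\frac{2\Phi_\ell}{K}+\frac S8\Bigr).
\]
\end{lemma}

\begin{proof}
By (B1), a probe counted at scale $r$ is more than $r$ away from $R_\ell$. Also,
\[
\sum_r\pi_{\ell,r}\,|\{x:\dist(x,R_\ell)>r\}|\le2\cost(X,R_\ell)/\lambda_\ell .
\]
So regularity for probes gives the first bound.

For the second bound, we claim that every item in a blocked $r$-bucket is within $161c^2r$ of $R_\ell$. This is clear if the bucket contains a center. Otherwise its item set $P$ has at least $K$ sampled probes, so $\pi_{\ell,r}|P|\ge15/32$. Let $r'$ be the power of two in $[8cr,16cr)$. If $r'$ exceeds the largest scale, the claim follows from Lemma~\ref{lem:cover}(5). If not, then $P$ has diameter at most $r'$ and $\pi_{\ell,r'}\ge\min(1,8\pi_{\ell,r})$. By Lemma~\ref{lem:cover}(4,2), some item of $P$ is within $10cr'$ of $R_\ell$, and the claim follows.

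Thus all sampled probes of $P_r=\{x:\dist(x,R_\ell)>161c^2r\}$ are counted at scale $r$, and
\[
\Phi_\ell\ge\frac K2\sum_r\pi_{\ell,r}|P_r|-\frac{KS}{16}.
\]
Let $x$ be an item with $\delta=\dist(x,R_\ell)>0$. Then $200c^2<\delta\le20c\lambda_\ell^{1/z}$. So there is a scale $r\le\lambda_\ell^{1/z}$ with $161c^2r<\delta\le322c^2r$. At this scale, $x$ contributes at least $\delta^z/((322c^2)^z\lambda_\ell)$ to the sum. Summing over $x$ completes the proof.
\end{proof}

\subsection{The operations \texttt{insert} and \texttt{delete}}

\begin{lemma}[Update time]\label{lem:time}
Suppose that $X$ never has more than $N$ distinct locations, and that we have a $(c,q)$-bucketing for $2N$ points. Then Invariants A--D, the numbers $a_\ell$, and the sets $R_\ell$ and $A_\ell\setminus B_\ell$ can be maintained in expected amortized time $\tO(q^5\Th)$ per update.
\end{lemma}

\begin{proof}
Each location keeps its tokens and its probes in search trees. It passes only the $K$ smallest clocks of each kind to its buckets. This loses nothing, since a witness has $K$ tokens and $K$ sampled probes already block a bucket. Each bucket keeps the clocks passed to it in search trees.

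\smallskip\noindent\textbf{Groups.}
The witness of $(x,r)$ is determined by the $K$ smallest token clocks in each $r$-bucket of $x$. So a group can be recomputed in time $\tO(q\Th)$. After an update, we recompute the groups anchored at the updated location. For each of its buckets whose $K$ smallest token clocks changed, we also recompute the groups of that scale anchored in the bucket.

Consider a bucket with $m$ items, including the updated one. By symmetry, the updated item owns one of its $K$ smallest clocks with probability at most $K/m$. So we recompute $\tO(q)$ groups in expectation.

\smallskip\noindent\textbf{Nets.}
For each $(\ell,r)$, represent a heavy group by the hyperedge of all $r$-buckets of its support, together with a private vertex. The rank is $\tO(q)$, and a maximal matching is a net. A recomputed group is deleted and inserted again if it is heavy. These hyperedge updates are independent of the coins of the matching algorithm. By Proposition~\ref{prop:as}, the expected amortized time is $\tO(q^3)$. This also bounds the number of changes to the nets.

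\smallskip\noindent\textbf{Parents, links, and the backbone.}
For each level, an $r$-bucket records its \emph{owner}, which is the unique group of $\mathcal N_{\ell,r}$, if any, with a support point in it. It also records the net groups of smaller scale with a support point in it. From these records, the parent or link of a group can be recomputed in time $\tO(q)$.

One change to a net alters $\tO(q)$ records. An altered record of level $\ell$ affects only the parent of the bucket's owner at level $\ell$ and the link of its owner at level $\ell+1$. Each net group stores the number of links into its subtree. The parent forest has depth at most $S$, so a changed pointer alters $O(S)$ of these numbers. The backbone consists of the roots whose number is positive.

\smallskip\noindent\textbf{The estimator.}
Each location stores, for every $(\ell,r)$, how many of its $r$-buckets are blocked. An update or a change to $R_\ell$ affects $\tO(q)$ buckets. A bucket whose status flips has at most $2K$ sampled probes, so we can visit all of them.

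\smallskip
Altogether, one change to a net costs $\tO(q^2)$, which gives the claimed bound. After every $N$ updates, we draw a new bucketing and rebuild from the current locations, keeping all clocks. Each bucketing thus receives at most $2N$ points. A rebuild inserts $\tO(N)$ groups, so its cost fits within the same amortized bound.
\end{proof}

\section{Dynamic Algorithm for the \kzC{} Problem}

\begin{theorem}[\texttt{dynamic-clustering}]\label{thm:core}
Suppose that $X$ never has more than $N\ge k$ distinct locations, and that we have a $(c,q)$-bucketing for $2N$ points. Then one can explicitly maintain a set $C\subseteq\calP$ of at most $k$ centers in expected amortized time $\tO(q^5\Th+c^{6z})$ per update. With high probability, $\cost(X,C)\le O(c^z)\OPT_k(X)$ at all times, and the amortized recourse is $\tO(c^{6z})$.
\end{theorem}

For each level, define the \emph{deficit} $D_\ell$ and the \emph{excess} $\Psi_\ell$ by
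\[
D_\ell=(k-a_\ell)_+,\qquad\Psi_\ell=\Phi_\ell+(a_\ell-k)_+ .
\]
Apply Lemma~\ref{lem:cost} with $F=A_\ell$, together with Lemmas~\ref{lem:pack}(2), \ref{lem:canon}, and~\ref{lem:est}. We obtain a known number $M=O(c^{2z}KS)$, with $M\ge1$, for which the following hold on the good event for all $\ell<L$:
\begin{align}
\Psi_\ell&\le M\bigl(\OPT_{k+s}(X)/\lambda_\ell+s+D_\ell+1\bigr)&&\text{for all }0\le s\le k,\label{eq:up}\\
\cost(X,R_\ell)&\le M\lambda_\ell(\Psi_\ell+1),\label{eq:low}\\
|R_\ell\sd Z(X,O)|&\le3(|O|-a_\ell)_++M(Y/\lambda_\ell+1)&&\text{for all reference pairs.}\label{eq:can}
\end{align}
For \eqref{eq:up}, the reference solution is an optimal one with at most $k+s$ centers.

The algorithm is in Figure~\ref{fig:alg}. It keeps the structure of Section~\ref{sec:ds} up to date after every update, but reads it only at the start of an epoch.

\begin{figure}[h]
\centering
\fbox{\parbox{0.93\textwidth}{
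Procedure \texttt{dynamic-clustering}. Repeat the following \emph{epoch}, starting with $X=\emptyset$.
\begin{enumerate}[nosep]
\item Let $\ell<L$ be the least level with $a_{\ell+1}\le k$ and $\Psi_\ell<4M(D_\ell+D_{\ell+1}+1)$.
\item Let $t=\max\bigl(D_\ell,\ \min(D_{\ell+1},\lfloor\Psi_\ell/(4M)\rfloor-1)\bigr)$.
\item Choose $F$ with $B_\ell\subseteq F\subseteq A_\ell$ and $|F|=k-t$. Set $C\leftarrow C(F)$.
\item During the next $t$ updates, add every inserted point to $C$. The update after these ends the epoch.
\end{enumerate}}}
\caption{The algorithm. If Line 1 finds no level, we keep $C$ and take $t=0$. This does not happen on the good event.}\label{fig:alg}
\end{figure}

\subsection{The choice of the level}

\begin{lemma}[One epoch]\label{lem:epoch}
On the good event, Lines 1 and 3 can be carried out. Moreover, for the multiset $X$ at the start of the epoch,
\[
\Psi_\ell\le8M(t+1)\qquad\text{and}\qquad\cost(X,C(F))\le O(c^z)\OPT_{k+t}(X).
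\]
\end{lemma}

\begin{proof}
\textbf{Line 1.}
We have $\OPT_1(X)\le n\Lambda^z\le2^{-z-6}\lambda_{L-1}$. So Lemma~\ref{lem:pack}(2) gives $a_L\le1$, and \eqref{eq:up} with $s=0$ gives $\Psi_{L-1}\le M(D_{L-1}+2)$. Thus level $L-1$ passes the test.

\smallskip\noindent\textbf{Line 3.}
If $t=D_\ell>0$, take $F=A_\ell$. Otherwise $t\le D_{\ell+1}$, and so $|B_\ell|\le a_{\ell+1}\le k-t\le a_\ell$.

\smallskip\noindent\textbf{The excess.}
If the minimum in Line 2 equals $D_{\ell+1}$, then both deficits are at most $t$, and Line 1 gives $\Psi_\ell<4M(2t+1)$. Otherwise $t\ge\lfloor\Psi_\ell/(4M)\rfloor-1$, so $\Psi_\ell<4M(t+2)$.

\smallskip\noindent\textbf{The cost.}
Note that $t\le k$. By Lemma~\ref{lem:cost}, the cost is at most $O(c^z)(\OPT_{k+t}(X)+2t\lambda_\ell)$. This proves the claim when $t=0$. For $t>0$ there are three cases.
\begin{itemize}[nosep]
\item If $t>D_\ell$, then $\Psi_\ell\ge4M(t+1)$. So \eqref{eq:up} with $s=t$ gives $\OPT_{k+t}(X)\ge2t\lambda_\ell$.
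\item If $t=D_\ell$ and $\ell=0$, then $F=A_0$. Its cost is zero by Lemma~\ref{lem:cover}(5).
\item If $t=D_\ell$ and $\ell\ge1$, then $a_\ell<k$. So level $\ell-1$ failed the second condition of Line 1, that is, $\Psi_{\ell-1}\ge4M(D_{\ell-1}+t+1)$. Now \eqref{eq:up} at level $\ell-1$ gives $\OPT_{k+t}(X)\ge3t\lambda_{\ell-1}\ge t\lambda_\ell$.\qedhere
\end{itemize}
\end{proof}

\subsection{Consecutive epochs choose almost the same centers}

\begin{lemma}[Two epochs]\label{lem:two}
Let two consecutive epochs start with multisets $X,X'$ and choose $(\ell,t)$ and $(\ell',t')$. Let $R$ and $R'$ be the sets $R_\ell$ and $R_{\ell'}$ at the respective starting times, and put $u=t+t'+1$. On the good event, $|R\sd R'|=O(M^3u)$.
\end{lemma}

\begin{proof}
Of the two epochs, take one with the lower level. Call its starting time $\tau$, its level $j$, and its number of alive groups $a_j$. Put $\kappa=\max(1,a_j)$. By Lemma~\ref{lem:epoch} and \eqref{eq:low},
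\[
\kappa\le k+8Mu\qquad\text{and}\qquad\OPT_\kappa(X_\tau)\le9M^2u\lambda_j .
\]
Let $O$ consist of $O^*_{\tau,\kappa}$ and the locations of the $t+1$ updates between the two starting times. Then $(X,O)$ and $(X',O)$ are reference pairs of cost at most $9M^2u\min(\lambda_\ell,\lambda_{\ell'})$, and $|O|\le k+9Mu$.

Both $R$ and $R'$ have at least $k-u$ points. So \eqref{eq:can} gives
\[
|R\sd Z(X,O)|\le40M^3u\qquad\text{and}\qquad|R'\sd Z(X',O)|\le40M^3u .
\]
At most $t+1$ clusters of $O$ differ between $X$ and $X'$, and clocks never change. Hence $|Z(X,O)\sd Z(X',O)|\le2u$. The triangle inequality for symmetric differences finishes the proof.
\end{proof}

\subsection{Performance guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
\textbf{Approximation.}
Consider an epoch that starts with $X$, and let $X'$ be the multiset after at most $t$ of its updates. The set $C$ has at most $k$ points, and it contains $C(F)$ and all points inserted since the start. By Lemma~\ref{lem:epoch} and \eqref{eq:lip},
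\[
\cost(X',C)\le\cost(X,C(F))\le O(c^z)\OPT_{k+t}(X)\le O(c^z)\OPT_k(X').
\]

\noindent\textbf{Recourse.}
Line 3 omits $a_\ell-(k-t)\le\Psi_\ell+t=O(M(t+1))$ alive groups, and Line 4 adds at most $t$ centers. By Lemma~\ref{lem:two}, passing from one epoch to the next therefore changes $O(M^3(t+t'+1))$ centers.

Every completed epoch has $t+1$ updates. The current epoch has $t\le k$. It is paid for by the first epoch, which has $t=k$ and starts at no cost. So the amortized recourse is $O(M^3)=\tO(c^{6z})$.

\smallskip\noindent\textbf{Time.}
For every level, we keep $R_\ell\setminus C$ and $C\setminus R_\ell$ in search trees. This costs $\tO(1)$ per change to $C$ or $R_\ell$, and $\tO(N)$ per rebuild. Lines 1 and 2 take $\tO(1)$ time.

In Line 3, we pick the omitted groups from the list $A_\ell\setminus B_\ell$ and read the other changes from the two trees. This takes time $\tO(1+|C\sd R_\ell|+a_\ell-(k-t))$, which the recourse analysis already bounds. Outside the good event, an epoch starts in time $\tO(n)$, which contributes negligibly to the expectation. Lemma~\ref{lem:time} accounts for the remaining time.
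\end{proof}

\section{Applications}

\subsection{Reducing the number of distinct points}

For LSH, the parameter $q$ is a small power of $N$. The following proposition lets us take $N=\tO(k^2)$ when $c$ is constant. Its proof is in Appendix~\ref{app:summary}.

\begin{proposition}[Dynamic summary]\label{prop:summary}
There is a number $N=\tO(c^{2z}k^2)$ with the following property. Given a $(c,q)$-bucketing for $N$ points, one can maintain a multiset $\widehat X$ on at most $N$ distinct locations of $\calP$. Each update to $X$ causes $\tO(c^z)$ updates to $\widehat X$ and takes time $\tO(c^z+q\Th)$, both amortized. With high probability, at all times and for all nonempty $C\subseteq\calP$ with $|C|\le k$,
\[
|\cost(\widehat X,C)-\cost(X,C)|\le\tfrac12\cost(X,C).
\]
\end{proposition}

\subsection{Clustering in metric spaces that admit LSH}

A distribution over hash functions is \emph{$(r,cr,p_1,p_2)$-sensitive} \cite{IM98} if points within distance $r$ collide with probability at least $p_1$, and points at distance at least $cr$ collide with probability at most $p_2$. We say that the space has \emph{$(c,\rho,p_1,\TL)$-LSH} if such a distribution exists for every $r>0$, where
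\[
p_2\le1-\Omega(1)\qquad\text{and}\qquad\frac{\log(1/p_1)}{\log(1/p_2)}\le\rho\le\frac12 ,
\]
and where $\TL$ bounds the time to sample a function, to evaluate it, and to compute a distance. The next proposition is proved in Appendix~\ref{app:lsh}.

\begin{proposition}[Bucketing via LSH]\label{prop:lsh}
A space with $(c,\rho,p_1,\TL)$-LSH has a $(4c,q)$-bucketing for $N\le\poly(n)$ points, with $q=\tO(N^{2\rho}/p_1)$ and $\Th=\tO(\TL)$.
\end{proposition}

\begin{corollary}[Clustering via LSH]\label{cor:lsh}
Let $c$ and $z$ be constants. In a space with $(c,\rho,p_1,\TL)$-LSH, one can explicitly maintain a solution to \kzC{} in expected amortized update time $\tO(k^{20\rho}p_1^{-5}\TL)$. With high probability, it is an $O(c^z)$-approximation at all times, and the amortized recourse is $\tO(1)$.
\end{corollary}

\begin{proof}
Run Theorem~\ref{thm:core} on the multiset $\widehat X$ of Proposition~\ref{prop:summary}, using independent randomness. The $\tO(n)$ updates to $\widehat X$ are then fixed in advance as far as Theorem~\ref{thm:core} is concerned. Proposition~\ref{prop:lsh} gives $q=\tO(k^{4\rho}/p_1)$, and the bounds on time and recourse follow.

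Let $C^*$ be a best solution with centers in $X$. Moving each optimal center to its nearest item shows that $\cost(X,C^*)\le2^z\OPT_k(X)$. The maintained set $C$ lies in $\calP$, so
\[
\cost(X,C)\le2\cost(\widehat X,C)\le O(c^z)\cost(\widehat X,C^*)\le O(c^z)\OPT_k(X).\qedhere
\]
\end{proof}

\begin{corollary}[Clustering in Euclidean and $\ell_p$ spaces]\label{cor:spaces}
Let $\eps\in(0,1)$ and $z\ge1$ be constants. With expected amortized update time $\tO(dk^{\eps})$, and with amortized recourse $\tO(1)$, one can maintain with high probability a solution to \kzC{} whose ratio is
\begin{itemize}[nosep]
\item $O(\eps^{-z/2})$ in the Euclidean space $\R^d$;
\item $O(\eps^{-z})$ in $(\R^d,\ell_p)$, for any constant $p\in[1,2)$.
\end{itemize}
\end{corollary}

\begin{proof}
We use two known families, with the parameters quoted in \cite[Appendix B.2]{JJLL25}. For fixed $c$ and a size parameter $N$, Euclidean space has LSH with $\rho\le1/c^2+o(1)$, $p_1\ge N^{-o(1)}$, and $\T​L\le dN^{o(1)}$ \cite{AI06}. Take $c^2=40/\eps$ and the value $N=\tO(k^2)$ of Proposition~\ref{prop:summary}. The time in Corollary~\ref{cor:lsh} becomes $\tO(dk^{\eps/2}N^{o(1)})\le\tO(dk^{\eps})$.

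The space $\ell_p$ has LSH with $\rho\le2/c$, constant $p_1$, and $\TL=O(d)$ \cite{DIIM04}. Here take $c=40/\eps$.
\end{proof}

The Euclidean case with $z=2$ is Theorem~\ref{thm:intro}.

\begin{thebibliography}{BCFJJL25}
\small
\bibitem[ACKS15]{ACKS15} P. Awasthi, M. Charikar, R. Krishnaswamy, and A. K. Sinop. The hardness of approximation of Euclidean $k$-means. In \emph{SoCG}, 2015.
\bibitem[AI06]{AI06} A. Andoni and P. Indyk. Near-optimal hashing algorithms for approximate nearest neighbor in high dimensions. In \emph{FOCS}, 2006.
\bibitem[AS21]{AS21} S. Assadi and S. Solomon. Fully dynamic set cover via hypergraph maximal matching: An optimal approximation through a local approach. In \emph{ESA}, 2021.
\bibitem[BCF25]{BCF25} S. Bhattacharya, M. Costa, and E. Farokhnejad. Fully dynamic $k$-median with near-optimal update time and recourse. In \emph{STOC}, 2025.
\bibitem[BCFJJL25]{BCFJJL25} S. Bhattacharya, M. Costa, E. Farokhnejad, S. H.-C. Jiang, Y. Jin, and J. Lou. Fully dynamic Euclidean $k$-means. arXiv:2507.11256, 2025.
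\bibitem[BCGLP24]{BCGLP24} S. Bhattacharya, M. Costa, N. Garg, S. Lattanzi, and N. Parotsidis. Fully dynamic $k$-clustering with fast update time and small recourse. In \emph{FOCS}, 2024.
\bibitem[BCLP23]{BCLP23} S. Bhattacharya, M. Costa, S. Lattanzi, and N. Parotsidis. Fully dynamic $k$-clustering in $\tilde O(k)$ update time. In \emph{NeurIPS}, 2023.
\bibitem[BEF+23]{BEF23} M. Bateni, H. Esfandiari, H. Fichtenberger, M. Henzinger, R. Jayaram, V. Mirrokni, and A. Wiese. Optimal fully dynamic $k$-center clustering for adaptive and oblivious adversaries. In \emph{SODA}, 2023.
\bibitem[Bro97]{Bro97} A. Z. Broder. On the resemblance and containment of documents. In \emph{SEQUENCES}, 1997.
\bibitem[CFS26]{CFS26} E. Cruciani, S. Forster, and A. Skarlatos. Incremental $(k,z)$-clustering on graphs. arXiv:2602.08542, 2026.
\bibitem[Che09]{Che09} K. Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. \emph{SIAM J. Comput.}, 39(3), 2009.
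\bibitem[Coh97]{Coh97} E. Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3), 1997.
\bibitem[DIIM04]{DIIM04} M. Datar, N. Immorlica, P. Indyk, and V. S. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. In \emph{SoCG}, 2004.
\bibitem[DS24]{DS24} M. Dupr\'e la Tour and D. Saulpic. Almost-linear time approximation algorithm to Euclidean $k$-median and $k$-means. arXiv:2407.11217, 2024.
\bibitem[Fan26]{Fan26} C. Fan. Dynamic $k$-median with worst-case update time and recourse. arXiv:2611.17296, 2026.
\bibitem[FLNS21]{FLNS21} H. Fichtenberger, S. Lattanzi, A. Norouzi-Fard, and O. Svensson. Consistent $k$-clustering for general metrics. In \emph{SODA}, 2021.
\bibitem[FNRS26]{FNRS26} S. Forster, Y. Nazari, R. Rao K. N., and A. Skarlatos. Faster randomized and deterministic $k$-clustering on graphs. arXiv:2607.07615, 2026.
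\bibitem[HIS13]{HIS13} S. Har-Peled, P. Indyk, and A. Sidiropoulos. Euclidean spanners in high dimensions. In \emph{SODA}, 2013.
\bibitem[IM98]{IM98} P. Indyk and R. Motwani. Approximate nearest neighbors: Towards removing the curse of dimensionality. In \emph{STOC}, 1998.
\bibitem[JJLL25]{JJLL25} S. H.-C. Jiang, Y. Jin, J. Lou, and P. Lu. Local search for clustering in almost-linear time. arXiv:2504.03513, 2025.
\bibitem[JV01]{JV01} K. Jain and V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM}, 48(2), 2001.
\bibitem[MP03]{MP03} R. R. Mettu and C. G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 32(3), 2003.
\bibitem[MP04]{MP04} R. R. Mettu and C. G. Plaxton. Optimal time bounds for approximate clustering. \emph{Mach. Learn.}, 56, 2004.
\end{thebibliography}

\appendix
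\section{Missing Proofs in Section 5}

\subsection{Proof of Proposition~\ref{prop:summary}}\label{app:summary}

Let $\sigma=\Theta(k\log n\Delta)$, $\eta=\Theta(1/(c^z\log n))$, and $m=\Theta(k\eta^{-2}\log n\Delta)$. The constant in $\eta$ is small, and the other two are large. Every item of $X$ has a \emph{proxy} in $\calP$, and $\widehat X$ is the multiset of proxies. The items are divided into a list of \emph{layers} and a \emph{pile}. New items enter the pile, and an item in the pile is its own proxy.

\paragraph{Building layers.}
To \emph{process} the pile, repeat the following while it has more than $\sigma$ items. Let $U$ be the pile and let $s=|U|$.
\begin{enumerate}[nosep]
\item Draw $\sigma$ independent uniform \emph{pivots} from $U$.
\item Assign each $x\in U$ to a pivot whose distance is at most $2c$ times the least possible.
\item Move the $\lceil s/2\rceil$ items with the smallest assigned distances into a new last layer. Call $s$ the \emph{size} of this layer, and call the largest of these distances its \emph{radius}. The items of the layer that are assigned to one pivot form a \emph{cell}.
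\end{enumerate}
In Step 2, we first look for a pivot at the location of $x$. If there is none, we take the least power of two $r\ge1$ for which $x$ shares an $r$-bucket with a pivot. For this we apply the bucketing to the pivots followed by $x$, and then undo the insertion of $x$. Step 2 takes time $\tO(q\Th)$ per item and is correct with high probability.

We process the pile whenever it has more than $2\sigma$ items. A layer of size $s$ \emph{expires} once more than $s/8$ updates have occurred since it was built. We then move that layer and all later layers into the pile, and process the pile.

\paragraph{Choosing proxies.}
To \emph{split} a cell with $p$ items, divide it into $\min(m,p)$ blocks whose sizes differ by at most one. Each block picks a uniformly random member, whose location becomes the proxy of all its items. We split a cell when it is created. We split it again whenever more than an $\eta$-fraction of the items present at its last split have been deleted.

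\paragraph{Size and time.}
While a layer of size $s$ exists, the later layers and the pile together hold at most $s/2+s/8$ items. So there are $O(\log n)$ layers, and $\widehat X$ has $O(\sigma m\log n)=\tO(c^{2z}k^2)$ distinct locations. When proxies change, we perform the deletions from $\widehat X$ first, so this bound also holds in between.

Processing a pile of $s$ items handles $O(s)$ items in total. An expiry is charged to the $s/8$ updates in the lifetime of the layer, and each update is charged by $O(\log n)$ layers. An overflow of the pile is charged to the $\sigma$ insertions that preceded it. A repeated split is charged to the deletions from its cell, at $O(1/\eta)$ each. This gives the amortized bounds.

\paragraph{Radii.}
We claim that, with high probability, every existing layer of size $s$ and radius $r$ satisfies
\begin{equation}\label{eq:layer}
s\,r^z\le O(c^z)\OPT_k(X).
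\end{equation}
Condition on the history before its pivots were drawn from $U$. Fix a time at most $s/8$ updates later, and an optimal solution $O$ for that time. Let $\delta$ be least such that at least $3s/4$ items of $U$ are within $\delta$ of $O$. More than $s/4$ items of $U$ are at distance at least $\delta$, and at most $s/8$ of them have been deleted. Hence $\OPT_k(X)\ge s\delta^z/8$.

The items of $U$ within $\delta$ of $O$ form at most $k$ clusters. Those clusters with fewer than $s/(4k)$ items hold at most $s/4$ items together. With high probability, each of the others contains a pivot. So at least $s/2$ items are within $2\delta$ of a pivot, and $r\le4c\delta$. A union bound over layers and times proves \eqref{eq:layer}.

\paragraph{Accuracy.}
Fix $C\subseteq\calP$ with $1\le|C|\le k$, and let $f(x)=\dist^z(x,C)$. Consider a cell in a layer of radius $r$, and let $p$ be its number of items at its last split. Over these $p$ items, let $f_{\min}$ be the least value of $f$, and let $w$ be the difference between the largest and least values. The cell has diameter at most $2r$, so $w=O(f_{\min}+r^z)$.

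If $p\le m$, replacing items by proxies causes no error. Otherwise, at the split, the errors in the sum of $f$ over the $m$ blocks are independent and have mean zero. Each lies in an interval of length at most $2pw/m$. By Hoeffding's inequality, their sum has absolute value at most $\eta pw$, except with probability $2e^{-\eta^2m/2}$. This is small enough for a union bound over all splits and the at most $n^k$ sets $C$.

Later deletions change the error by at most $\eta pw$, and they leave at least $p/2$ items. So the error of the cell is $O(\eta)\sum_x(f(x)+r^z)$, where $x$ ranges over its current items. Summing over all cells and using \eqref{eq:layer}, the total error is at most
\[
O(\eta)\bigl(\cost(X,C)+c^z\log n\cdot\OPT_k(X)\bigr)\le\tfrac12\cost(X,C).
\]
This proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:lsh}}\label{app:lsh}

We use the standard amplification from the spanner construction of \cite{HIS13}; see also \cite[Appendix B.1]{JJLL25}. Fix a radius $r$ and put $j=\lceil\log(2N)/\log(p_1/p_2)\rceil=O(\log N)$. Then
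\[
Np_2^j\le p_1^j/2\qquad\text{and}\qquad p_1^j\ge p_1(2N)^{-\rho/(1-\rho)}\ge p_1(2N)^{-2\rho}.
\]
Use $q=\Theta(p_1^{-j}\log n\Delta)$ independent tables, each keyed by the values of $j$ independent hash functions. In each table, the first point that receives a key becomes the \emph{leader} of that key. A point joins the bucket of its key only if it is within $(c+1)r$ of the leader. So every bucket has diameter at most $2(c+1)r\le4cr$, which is (B2).

Let $\dist(x,y)\le r$. In a given table, with probability at least $p_1^j-Np_2^j\ge p_1^j/2$, the points $x$ and $y$ have the same key, and no point at distance at least $cr$ from $x$ has this key. In that case the leader is within $cr$ of $x$, so both points join its bucket. With high probability this happens in some table. A union bound over all pairs and radii gives (B1).\qed

\end{document}
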